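\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{DEFN}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\alg}{\mathrm{alg}}
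\newcommand{\sym}{\mathrm{sym}}
\newcommand{\er}{\hfill$\Diamond$}

\title{Algebraic capacity functions for Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ellipsoid embedding function $c_{H_b}(z)$ of the Hirzebruch surface $H_b$ has an algebraic counterpart: the reciprocal of the Seshadri constant of a very general quasimonomial valuation of exponent $z$. Equality of the two functions says that the optimal embeddings come from K\"ahler forms on a blowup, and is a statement of Nagata type. We prove that for every $b\in(0,1)$ the two functions agree, and are given by an explicit formula, for all $z$ outside a set whose measure is bounded independently of $b$. In particular, we find the exponent beyond which very general valuations are minimal, up to an additive constant independent of $b$. The proof uses elementary transformations to turn a nearly obstructed ellipsoid into a thin one centered at a singular point of a toric surface, and then degenerates twice along curves of genus one. The algebraic function remains undetermined on the exceptional set, which contains the accumulation point of the infinite staircases.
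\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of results}
For $0<b<1$, let $H_b$ be the one point blowup of $\C P^2$, with a symplectic form $\omega_b$ giving area $1$ to a line and area $b$ to the exceptional curve. For $z\ge1$ put
\[
c_{H_b}(z):=\inf\{\la \mid E(1,z)\text{ embeds symplectically in }\la H_b\}.
\]
This function is at least the volume bound $V_b(z)=\sqrt{z/(1-b^2)}$. Bertozzi, Holm, Maw, McDuff, Mwakyoma, Pires and Weiler \cite{BHM} found infinitely many $b$ for which it has an infinite staircase, and these $b$ were later classified in \cite{MMW,MPW}. A staircase can accumulate at only one point, $\acc(b)$, by \cite{CHMP}.

The embeddings that realize $c_{H_b}$ are obtained in general by inflating along curves supplied by Seiberg--Witten theory. Whether such embeddings can be obtained from algebraic geometry is a question going back to McDuff and Polterovich \cite{MP}. For equal balls in $\C P^2$ it is Nagata's conjecture.

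To state the question for ellipsoids, choose local coordinates $(u,y)$ at a point of the complex surface $H_b$ and a smooth germ $y=g(u)$. Let $v_z$ be the monomial valuation with $v_z(u)=1$ and $v_z(y-g(u))=z$. For a very general point and germ, we define the \textbf{algebraic capacity function}
\[
c^{\alg}_b(z):=\sup_C\frac{v_z(C)}{\omega_b\cdot C},
\]
where $C$ runs over algebraic curves. It is the reciprocal of a weighted Seshadri constant \cite{DHKRS,Ev}, and $c_{H_b}\le c_b^{\alg}$. For rational $z$, equality means that the class of the optimal embedding, on the blowup determined by $v_z$, is a limit of K\"ahler classes.

Both functions are bounded below by
\begin{equation}\label{eq:c0}
c^0_b(z):=\max\Bigl\{\frac1{1-b},\ V_b(z),\ \max_{k\ge1}\frac{\min(z,2k)}{k-(k-1)b}\Bigr\}.
\end{equation}
The steps in this formula come from the classes $(k,k-1;1^{\times 2k})$, which for $k\ge 3$ are the blocking classes $\mathbf B^U_{k-3}$ of \cite{BHM}. The relevant parameter is the volume of $H_b$ when the fiber is given area one:
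\[
\ka:=\frac{1+b}{1-b}.
\]
One has $\ka<\acc(b)<\ka+6$. About $\sqrt\ka$ of the steps rise above the volume curve to the right of $\acc(b)$.

\begin{thm}\label{thm:main}
Let $0<b<1$. Put $C=26$ if $\ka\ge120$, and $C=1825$ otherwise. Suppose that $z\ge1$ lies outside the interval $(\ka-2,\ka+C)$.
\begin{itemize}
\item[(i)] We have $c_{H_b}(z)=c^0_b(z)$.
\item[(ii)] We also have $c^{\alg}_b(z)=c_b^0(z)$, unless $\ka\ge120$ and $z$ lies in
\[
Z_b:=\Bigl\{z\ge\ka+26 \ \Big|\ w(z)<(\sqrt z-\sqrt\ka)^2<\min\bigl(4,\ w(z)+27(1-\sqrt{\ka/z})\bigr)\Bigr\},
\]
where $w(z)$ is the distance from $z$ to the nearest odd integer. The set $Z_b$ has Lebesgue measure less than $150$.
\end{itemize}
\end{thm}

The set $Z_b$ consists of short intervals, each of length $O(\ka^{-1/2})$, at the ends of the steps or in their place just beyond the last step.

A valuation is called minimal when $c^{\alg}_b(z)=V_b(z)$. Our second result is a valuative Nagata theorem for $H_b$ whose threshold is sharp up to an additive constant.

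\begin{thm}\label{thm:nagata}
For every $b\in(0,1)$ we have $c_b^{\alg}(z)=V_b(z)$ when $z\ge16\ka+25$. If $\ka\ge120$, the same holds when
\[
z\ge(\sqrt\ka+1)^2+54,
\]
while $c_b^{\alg}(z)\ge c_{H_b}(z)>V_b(z)$ for some $z\ge(\sqrt\ka+1)^2-2$.
\end{thm}

Both theorems also hold for $S^2\times S^2$ with factors of areas $1$ and $\beta\ge1$. In that case $\ka=2\beta$, the steps are centered at odd integers, and $w$ is the distance to the even integers. We prove the two cases together.

\begin{rmk}[Earlier work]
(i) The algebraic function for $\C P^2$ was introduced by Dumnicki, Harbourne, K\"uronya, Ro\'e and Szemberg \cite{DHKRS}. Its versions for other surfaces are studied in \cite{GMM,GMMM}. Evans \cite{Ev} constructed algebraically the post-Fibonacci steps of the McDuff--Schlenk function \cite{MS}, and pointed out that his method does not reach intervals on which the volume bound is attained.

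(ii) The first such interval came from OpenAI's proof of Nagata's conjecture \cite{OA1}. As Tevelev explains \cite{Te}, it gives minimality on $\C P^2$ for $z\ge9$. The idea is to degenerate to the normal cone of a cubic and then to let the cubic acquire a node, which shears a triangle of monomials by a freely chosen amount. We use this idea throughout, in the tropical form due to Bruce \cite{Br}. The multipoint results of \cite{OA2,Br} apply to other surfaces, but they concern integral polarizations, and the explicit thresholds in \cite{Br} grow with the denominator of $b$.

(iii) Here the polarization is real, and in the critical range the short axis of the ellipsoid is almost as large as a fiber. Such an ellipsoid is too large for the normal cone of a curve of positive genus. The new ingredients are the reduction in Proposition~\ref{prop:fold} and the criterion in Proposition~\ref{prop:crit}, which allows a singular center and can be iterated.

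(iv) Part (i) of Theorem~\ref{thm:main} is the easier part. For polydisks, the embedding function is computed for integral $\beta$ in \cite{CFS}, and its last obstruction is studied for real $\beta$ in \cite{JL}. \er
\end{rmk}

\begin{rmk}[What is not proved]
We expect that $c_b^{\alg}=c_{H_b}$ for all $z$, and our results fall short of this. We do not determine $c_b^{\alg}$ on $Z_b$. We determine neither function on $(\ka-2,\ka+C)$, where the infinite staircases lie and where the formula $c^0_b$ can fail. The constants have not been optimized. \er
\end{rmk}

\subsection{Organization of the paper}
In \S\ref{sec:curves} we express the algebraic capacity in terms of polynomials with a given Newton polygon, and describe three ways of changing the polygon. In \S\ref{sec:genus} we prove the minimality criterion. The theorems are deduced in \S\ref{sec:proofs}, which begins with an outline of the argument.

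\section{Embedding obstructions from algebraic curves}\label{sec:curves}

\subsection{The role of valuations}\label{ss:val}
Let $X$ be the Hirzebruch surface $\mathbb F_e$ with $e\in\{0,1\}$, and let $\bF$ be the fiber class. Let $L$ be the real class with $L\cdot\bF=1$ and $L^2=\ka$. We assume $\ka>1$ if $e=1$, and $\ka\ge2$ if $e=0$. In toric coordinates $(u,y)$, with $u$ the coordinate on the base, the polygon of $L$ is
\[
P_\ka=\{(i,j)\mid 0\le j\le1,\ \ 0\le i\le\tfrac12(\ka+e)-ej\}.
\]
It is convenient to work with reciprocals of capacities:
\begin{align*}
A^{\sym}(z)&=\sup\{a\mid E(a,az)\text{ embeds in }(X,L)\},\qquad A^{\alg}(z)=\inf_C\frac{L\cdot C}{v_z(C)},\\
A^0(z)&=\min\Bigl\{1,\ \sqrt{\ka/z},\ \min_{N}\frac{s_N}{\min(z,N)}\Bigr\},\qquad s_N:=\tfrac12(\ka+N-1).
\end{align*}
Here $N$ runs over the positive integers with $N\equiv e+1 \pmod 2$, and $s_N$ is the area of a section of square $N-1$. When $e=1$, we have $c_{H_b}=1/((1-b)A^{\sym})$, and likewise for the other two functions.

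We use the following criterion of McDuff and Li--Liu; see \cite{Mc,LL} and \cite[\S2.1]{BHM}. Let $z$ be rational, with weight expansion $(w_i)$. Then $a\le A^{\sym}(z)$ if and only if the class
\begin{equation}\label{eq:class}
A=L-a\sum w_iE_i
\end{equation}
has $A^2\ge0$ and pairs nonnegatively with every exceptional class.

For a field $K$ of characteristic zero and a bounded set $P\subset\R\times\R_{\ge0}$, write $K[P]$ for the span of the monomials $u^iy^j$ with $(i,j)\in P\cap\Z^2$. For $g\in K[[u]]$ and $\al>0$, put
\[
v_{\al,g}(F)=\min\{i+\al j\mid u^iy^j\text{ occurs in }F(u,y+g(u))\}.
\]
This valuation is unchanged if $u$ or $y-g$ is multiplied by a unit. For $\al\ge1$ it depends only on the germ $y=g(u)$.

\begin{DEFN}
$M_\al(P)$ is the least number $s$ with the following property: for each integer $k\ge1$ there are $K$ and $g$ such that $v_{\al,g}(F)\le ks$ for all nonzero $F\in K[kP]$. We say that $z$ is \textbf{minimal} if $M_z(P_\ka)\le\sqrt{\ka z}$.
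\end{DEFN}

For each $k$, the property says that a finite matrix has full column rank, and the entries of this matrix are integer polynomials in the coefficients of $g$. So if it holds for one germ over some field, it holds for a general polynomial $g$ over $\C$. It also holds for every complex germ whose coefficients are algebraically independent over $\Q$. We use such a germ to define $A^{\alg}$.

\begin{lemm}\label{lem:basic}
\begin{itemize}
\item[(i)] $A^{\alg}(z)$ is nonincreasing and $zA^{\alg}(z)$ is nondecreasing. The same infimum, computed for any particular smooth germ, is a lower bound for $A^{\alg}(z)$.
\item[(ii)] $A^{\alg}(z)\le\sqrt{\ka/z}$, with equality if $z$ is minimal.
\item[(iii)] $A^{\alg}\le A^{\sym}\le A^0$.
\end{itemize}
\end{lemm}

\begin{proof}
The first claim in (i) holds because $v_z$ is nondecreasing in $z$ and $v_z/z$ is nonincreasing. The second holds because effective divisors specialize.

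For (ii), put $a=\sqrt{\ka/z}$. Requiring $v_z\ge s$ imposes $s^2/(2z)+O(s)$ linear conditions, while $\dim\C[kP_\ka]=k^2\ka/2+O(k)$. Hence there are sections of $kL$ with $v_z/k$ as close to $az$ as we like. Looking at their components gives $A^{\alg}\le a$.

Conversely, suppose that an irreducible curve $C$ has $\mu:=v_z(C)>L\cdot C/a$. For small rational $\tau>0$ the class $L-\tau C$ is ample, and
\[
(L-\tau C)^2-\frac{(az-\tau\mu)^2}{z}=2\tau(a\mu-L\cdot C)+O(\tau^2)>0 .
\]
So for some $\epsilon>0$ and large divisible $k$, there is a section of $k(L-\tau C)$ with $v_z\ge k(az+\epsilon-\tau\mu)$. Multiplying it by the $k\tau$-th power of the equation of $C$ shows that $z$ is not minimal.

For (iii), continuity allows us to take $z$ rational. Blow up the successive centers of $v_z$. The multiplicities of $v_z$ are the weights $w_i$, and $v_z(C)=\sum w_i\operatorname{mult}_i(C)$; see \cite{DHKRS}. With $a=A^{\alg}(z)$, the class \eqref{eq:class} is nonnegative on strict transforms by definition, and on the components of the exceptional divisor by the proximity relations. Thus it is nef. Every exceptional class is effective by Riemann--Roch, so $a\le A^{\sym}(z)$. Finally, $A^{\sym}\le A^0$ follows from the exceptional classes $\bF-E_1$ and $S-E_1-\dots-E_N$, where $S$ is a section of square $N-1$.
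\end{proof}

\subsection{Folding the ellipsoid}\label{ss:fold}
For $z>\ka$ we use the following notation throughout:
\begin{equation}\label{eq:not}
a=\sqrt{\ka/z},\qquad x=1-a,\qquad n=\lfloor z\rfloor,\qquad \de=z-n.
\end{equation}
Thus $zx^2=(\sqrt z-\sqrt\ka)^2$. Let $e'\in\{0,1\}$ be congruent to $n+e$ modulo $2$, and put
\[
w=|e'-\de|,\qquad \ell=\tfrac12(zx^2-w).
\]
Then $w$ is the function that appears in Theorem~\ref{thm:main}. When $\ell\ge0$, define the trapezoid
\begin{equation}\label{eq:T}
T=\{(i,j)\mid 0\le j\le1,\ \ -zx+\de j\le i\le\tfrac12(\ka-n-e')+e'j\}.
\end{equation}
Its bottom side has length $\frac12(zx^2+\de-e')$. Hence $2\area(T)=zx^2$. The shorter of its two horizontal sides has length $\ell$; this is the top side if $e'=0$ and the bottom side if $e'=1$.

The next result replaces an ellipsoid with short axis $a$ by one with short axis $1-a$.

\begin{prop}\label{prop:fold}
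If $M_n(T)\le0$, then $z$ is minimal.
\end{prop}

\begin{proof}
Suppose that $z$ is not minimal. Then for some $k$ and every $g$ there is a nonzero $F\in\C[kP_\ka]$ with $v_{z,g}(F)>kaz$. Replace $F$ by $uF^r$ and $k$ by $rk+1$, for a large $r$ independent of $g$. Writing $F=\sum f_j(u)(y-g)^j$, we then have
\begin{equation}\label{eq:ord}
\ord_0f_j>\max\bigl(0,\ z(ka-j)\bigr)\qquad\text{for all }j.
\end{equation}

We claim that the following more general statement holds. Let $\Vv$ be a rank two bundle on $\PP^1$ with $\deg\Vv\equiv e\pmod 2$, and let $y_0,y_1$ be a formal frame of $\Vv$ at $u=0$. Then $\operatorname{Sym}^k\Vv$ has a nonzero section $F=\sum f_jy_0^{k-j}y_1^j$ over $\PP^1\smallsetminus\{\infty\}$ that satisfies \eqref{eq:ord} and has a pole of order at most $\frac k2(\ka-\deg\Vv)$ at $\infty$.

Twisting $\Vv$ by a multiple of the point $\infty$ does not affect the claim, so we may assume $\deg\Vv=-e$. For $\Vv=\Oo\oplus\Oo(-e)$ and the frame $(1,y-g)$, the claim is what we have just shown. The right side of \eqref{eq:ord} is nonincreasing in $j$. So the condition is unchanged if we multiply the $y_i$ by units or add a multiple of $y_1$ to $y_0$. Hence the claim holds for a general frame of this bundle. Every bundle of degree $-e$ is a specialization of $\Oo\oplus\Oo(-e)$, and only a finite jet of the frame matters. The claim now follows by upper semicontinuity.

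Let $G\in\C[u]$. Start from the bundle $\Oo\cdot1\oplus\Oo(e'\infty)\cdot Y$, and enlarge its stalk at $0$ to the span of
\[
y_0=u^{-n}(Y-G),\qquad y_1=1.
\]
The resulting bundle has degree $n+e'$. The section given by the claim is a polynomial $F\in\C[u^{\pm1},Y]$ of degree at most $k$ in $Y$. The coefficient of $Y^j$ in $F$ has degree at most $\frac k2(\ka-n-e')+e'j$. By \eqref{eq:ord}, the coefficient of $(Y-G)^j$ has order at $0$ greater than
\[
\max\bigl(0,\ z(j-kx)\bigr)-nj=\max(-nj,\ -kzx+\de j).
\]
Since $\de\ge0$, the second bound also holds for the coefficient of $Y^j$. Thus $F\in\C[kT]$, and the first bound says that $v_{n,G}(F)>0$. As $G$ was arbitrary, $M_n(T)>0$.
\end{proof}

\subsection{Two degenerations}
Both of the following lemmas pass from a linear system to its initial system. We write $\C((t^\R))$ for the field of Hahn series. It is complete and algebraically closed, with residue field $\C$.

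\begin{lemm}\label{lem:trans}
Let $P\subset\{j\ge0,\ i\ge\la+\de j\}$ with $\de\ge0$, and suppose that $M_{\al_1}(P)\le s$. Put
\[
\Delta=\{j\ge0,\ \ i\ge\la+\de j,\ \ i+\al_1j\le s\}.
\]
Then $M_\al(P)\le M_\al(\Delta)$ for every $\al>0$.
\end{lemm}

\begin{proof}
Fix $k$, and let $g_1,g_2\in\C[u]$ be general. The polynomials $F(u,y+g_1)$, for $F\in\C[kP]$, are still supported in $\{i\ge k\la+\de j\}$. So their parts of lowest weight $i+\al_1j$ lie in $\C[k\Delta]$. Choose a basis of $\C[kP]$ for which these parts are linearly independent.

Over $K=\C((t^\R))$, put $g=g_1(u)+t^{\al_1}g_2(u/t)$. For nonzero $F\in K[kP]$, put
\[
\tilde F(u,y)=F\bigl(tu,\ t^{\al_1}y+g_1(tu)\bigr).
\]
Then $v_{\al,g}(F)=v_{\al,g_2}(\tilde F)$. Expanding $F$ in the chosen basis shows that a scalar multiple of $\tilde F$ has integral coefficients and reduces to a nonzero $\bar F\in\C[k\Delta]$. Reduction can only delete monomials, so $v_{\al,g_2}(\tilde F)\le v_{\al,g_2}(\bar F)\le kM_\al(\Delta)$.
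\end{proof}

\begin{lemm}\label{lem:cone}
Let $W\subset u^{-r}K[[u,\eta]]$ be finite dimensional. Let $W_0$ be spanned by the terms $\eta^jf(u)$ of lowest order in $\eta$ of the elements of $W$. Let $g\in K[[u]]$, and let $s$ be an indeterminate. Then for each nonzero $F\in W\otimes K((s))$ there is a nonzero $\Phi\in W_0$ with
\[
v_{\al,sg}(F)\le v_{\al,g}(\Phi).
\]
\end{lemm}

\begin{proof}
Choose a basis of $W$ whose lowest terms are linearly independent. Then a scalar multiple of $F(u,s\eta)$ reduces modulo $s$ to a nonzero $\Phi\in W_0$. Now substitute $\eta\mapsto\eta+g$.
\end{proof}

We apply this with $\eta=\Gamma(u,y)$, where $\Gamma$ is an irreducible polynomial and the center is a simple root of $\Gamma(0,y)$. The germ $\Gamma=sg(u)$ then has the form $y=\tilde g(u)$, so the lemma gives an upper bound for $M_\al$. If $F=\Gamma^jF_j$ with $\Gamma\nmid F_j$, the lowest term of $F$ is $\eta^j\,F_j|_{\Gamma=0}$.

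\section{Polygons and curves of genus one}\label{sec:genus}

\subsection{Estimates on a Tate curve}
Let $K=\C((t^\R))$, and let $\mathcal E=K^*/t^\Z$ be the Tate curve, with coordinate $\xi$; see \cite[Ch.~5]{FP}. A nonzero rational function $f$ on $\mathcal E$ can be scaled to have Gauss norm one on the circle $\val\xi=0$. It then has a nonzero reduction $\bar f\in\C(\xi)$. We write $\deg$ for the order of the pole at $\xi=\infty$. The following is a genus one case of the support bounds in \cite{Br}.

\begin{lemm}\label{lem:tate}
Let $s_0=1$, and let $s_1,s_2\in K^*$ be distinct, with $\theta_i=\val s_i\in(0,1)$. Suppose that $f$ is regular away from $s_0,s_1,s_2$, and that $\ord_{s_i}f\ge-d_i$ for real numbers $d_i$. Then $\bar f$ is regular on $\C^*\smallsetminus\{1\}$, and
\[
\ord_1\bar f\ge-d_0,\qquad \ord_0\bar f\ge-\sum_{i=1,2}(1-\theta_i)d_i,\qquad \deg\bar f\le\sum_{i=1,2}\theta_id_i .
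\]
The expansion of $f$ in powers of $\xi-1$ has integral coefficients and reduces to that of $\bar f$.
\end{lemm}

\begin{proof}
The only possible pole on the circle $\val\xi=0$ is $s_0$. This gives the claims about $\C^*$.

Let $\varphi(\theta)$ be the Gauss valuation of $f$ on the circle $\val\xi=\theta$. This function is piecewise affine and $1$-periodic. Its slope drops by $\ord_sf$ at $\theta=\val s$. The slope is $\ord_0\bar f$ just after $0$ and $\deg\bar f$ just before $1$. Since $\int_0^1\varphi'=0$, we get
\[
\ord_0\bar f=\sum(1-\val s)\ord_sf,\qquad \deg\bar f=-\sum(\val s)\ord_sf,
\]
where both sums are over the points $s$ with $0<\val s<1$. The two bounds follow.
\end{proof}

Now let $\Phi=\sum f_j\eta^j$, with each $f_j$ as in the lemma. Scale $\Phi$ so that the largest Gauss norm of the $f_j$ is one, and let $\bar\Phi\neq0$ be its reduction. For an integer $q$, write $v_\al$ for the monomial valuation with weights $1,\al$ in the coordinates $\xi-1,\ \eta-\xi^q$. The last claim of Lemma~\ref{lem:tate} gives
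\begin{equation}\label{eq:red}
v_\al(\Phi)\le v_\al(\bar\Phi).
\end{equation}

We bound the right side by restricting to the curve $\eta=\xi^q$. This is a form of the method of counting lattice points along rows \cite{Du,OA1}.

\begin{lemm}\label{lem:bez}
Let $q\ge0$ be an integer and $h>0$. Let $D_0,D_\infty$ be real functions on $[0,h]$, with $D_0$ affine and nonincreasing. Let $\Phi=\sum_{0\le j\le h}f_j\eta^j$ be nonzero, where the $f_j\in\C(\xi)$ are regular on $\C^*\smallsetminus\{1\}$ and satisfy
\[
\ord_0f_j\ge-D_0(j),\qquad \deg f_j\le D_\infty(j).
\]
In {\rm(i)} and {\rm(ii)}, assume also that $D_\infty$ is affine of slope $\si-q$ with $\si\ge0$, that $\ord_1f_j\ge\la+\de j$, and that
\[
d(j):=D_0(j)+D_\infty(j)-\la-\de j
\]
has slope $-\nu<0$.
\begin{itemize}
\item[(i)] If $d(h)=\si h$ and $z=\nu+2\si$, then $v_{z-\de}(\Phi)\le\la+zh$.
\item[(ii)] If $d(h)=0$ and $z=(\nu+\si)^2/\nu$, then $v_{z-\de}(\Phi)\le\la+(\nu+\si)h$.
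\item[(iii)] Suppose instead that $D_0(h)=D_\infty(h)=0$ and $D_\infty(0)=qh$, and that $D_\infty$ is concave and piecewise affine with one corner. Put $\gamma=D_0(0)+\max_j(D_\infty(j)+qj)$. Then $v_\al(\Phi)\le\gamma$ for $\al\le\gamma/h$.
\end{itemize}
\end{lemm}

\begin{proof}
Write $\Phi=\sum_{j\ge r}f'_j\,(\eta-\xi^q)^j$ with $f'_r\ne0$. Let $R=\max_j(\deg f_j+qj)$, and let $j_1\le j_2$ be the first and last indices at which this maximum is attained. The leading coefficient of $\Phi(\xi,\xi^qZ)$ at $\xi=\infty$ is a polynomial in $Z$ with exponents between $j_1$ and $j_2$. It is divisible by $(Z-1)^r$. Hence
\[
j_2-j_1\ge r.
\]
Also $f'_r=\sum_{j\ge r}\binom jrf_j\xi^{q(j-r)}$, so $\ord_0f'_r\ge-D_0(r)$ and $\deg f'_r\le R-qr$. Since $f_r'$ has no poles outside $0,1,\infty$, we obtain
\begin{equation}\label{eq:bez}
v_\al(\Phi)\le\ord_1f'_r+\al r\le D_0(r)+R-qr+\al r.
\end{equation}

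In cases (i) and (ii) we have $R\le D_\infty(j_1)+qj_1=D_\infty(0)+\si j_1$. So \eqref{eq:bez} becomes
\begin{equation}\label{eq:bez2}
v_{z-\de}(\Phi)\le\la+d(r)+zr+\si(j_1-r).
\end{equation}
In case (i), substitute $d(r)=\si h+\nu(h-r)$ and $j_1\le h-r$. The terms in $r$ cancel, leaving $\la+zh$.

In case (ii), the nonzero function $f_{j_2}$ satisfies
\[
-D_0(j_2)+\la+\de j_2\le\ord_0f_{j_2}+\ord_1f_{j_2}\le\deg f_{j_2}=R-qj_2\le D_\infty(j_2)-\si r .
\]
Thus $\si r\le d(j_2)=\nu(h-j_2)$, and so $j_1\le h-r-\si r/\nu$. Substituting this in \eqref{eq:bez2} gives
\[
v_{z-\de}(\Phi)\le\la+(\nu+\si)h+r\bigl(z-(\nu+\si)^2/\nu\bigr)=\la+(\nu+\si)h.
\]

In case (iii), the graph of $D_\infty(j)+qj-qh$ is a tent over $[0,h]$, of some height $\beta$. This function is at least $R-qh$ at both $j_1$ and $j_2$, so $R-qh\le\beta(1-r/h)$. Now \eqref{eq:bez} gives $v_\al(\Phi)\le\gamma(1-r/h)+\al r\le\gamma$.
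\end{proof}

\subsection{The minimality criterion}
We call $P$ a \textbf{standard polygon} of type $(\la,\de)$, where $\de\ge0$, if it is a triangle or a trapezoid with horizontal top, its bottom side lies on $j=0$, and its left side lies on $i=\la+\de j$. For integers $m\ge2$ and $p\ge\max(1,\de(m-1))$, let
\[
Q=Q(m,p)=\operatorname{conv}\{(0,0),\ (0,1),\ (p,m),\ (2,0)\}.
\]
Let $Q^+$ be the polygon circumscribed about $Q$ that has the same side normals as $P$. The condition on $p$ says that the left side of $Q^+$ passes through $(0,1)$. So its bottom left vertex is $(-\de,0)$.

\begin{prop}\label{prop:crit}
Let $P$ be a standard polygon of type $(\la,\de)$, and put $\Aa=2\area(P)$. Suppose that $P$ is a Minkowski sum $hQ^++S$, where $h>0$ and $S$ is a horizontal segment or a point. Then
\begin{equation}\label{eq:good}
M_{z-\de}(P)\le\la+\sqrt{\Aa z}
\end{equation}
for $z=\Aa/h^2$. If $S$ is a point, then \eqref{eq:good} holds for all $z\ge\Aa/h^2$.
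\end{prop}

\begin{proof}
The hypotheses are invariant under dilation, so it is enough to treat $F\in K[P]$.

\smallskip
\noindent\emph{The curve.} Let $\theta\in(0,1)$, to be chosen below. On the Tate curve take
\[
s_0=1,\qquad s_1=t^\theta,\qquad s_2=t^{\theta(m-1)/m}.
\]
Since $s_0s_1^{m-1}=s_2^m$, there is a function $u$ with divisor $s_0+(m-1)s_1-ms_2$. The divisor $ps_1+(2-p)s_2$ has degree two, so it is base point free. Hence there is a function $y$, regular away from $s_1$ and $s_2$, whose orders at $s_0,s_1,s_2$ are exactly $0,\,-p,\,p-2$. The vectors $(\ord u,\ord y)$ at the three points are
\[
\mathbf n_0=(1,0),\qquad \mathbf n_1=(m-1,-p),\qquad \mathbf n_2=(-m,p-2).
\]

Let $\Gamma$ be $u^p$ times the characteristic polynomial of $y$ over $K(u)$. At $u=0$, one root of $\Gamma$ has order $0$ and the other $m-1$ have order $-p/(m-1)$. At $u=\infty$, all $m$ roots have degree $(2-p)/m$. Therefore $\Gamma\in K[u,y]$ has Newton polygon $Q$, and $\Gamma(0,y)$ is linear with root $y(s_0)$. A characteristic polynomial is a power of the minimal polynomial, and this one has a simple root. So $\Gamma$ is irreducible, with normalization $\mathcal E$. The $\mathbf n_i$ are the inner normals to the three nonhorizontal edges of $Q$, scaled by the lengths of these edges.

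\smallskip
\noindent\emph{Pole bounds.} Let $F=\Gamma^jF_j\in K[P]$ with $\Gamma\nmid F_j$. Newton polygons add under multiplication, and $Q$ touches every side of $Q^+$. Hence $j\le h$ and $F_j\in K[P_j]$, where $P_j=(h-j)Q^++S$. The restriction of $F_j$ to $\mathcal E$ is regular away from the $s_i$, and
\[
\ord_{s_i}F_j\ge-d_i(j),\qquad d_i(j):=\max_{P_j}\langle-\mathbf n_i,\cdot\rangle .
\]
The function $d_i$ is affine, of slope $-\nu_i$, where $\nu_i=\max_{Q^+}\langle-\mathbf n_i,\cdot\rangle$. We have
\[
d_0(j)=-\la-\de j,\qquad \nu_1\ge0,\qquad \nu_2\ge2m.
\]

The bottom side of $P_j$ lies on the horizontal axis. So $d:=d_0+d_1+d_2$ is twice the mixed area of $P_j$ and $Q$. Since $Q^+$ is circumscribed about $Q$, it follows that $d$ has slope $-\nu$, where $\nu=2\area(Q^+)$, and that $d(h)=m|S|$. Therefore
\begin{equation}\label{eq:area}
\Aa=\nu h^2+2h\,d(h).
\end{equation}

\smallskip
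\noindent\emph{The choice of $\theta$.} Put
\[
D_\infty=\theta\bigl(d_1+\tfrac{m-1}md_2\bigr),\qquad D_0=d_1+d_2-D_\infty.
\]
Both functions are affine and nonincreasing. As $\theta$ runs over $(0,1)$, the slope of $D_\infty$ runs over an open interval of length $\nu_1+\frac{m-1}m\nu_2\ge2$. So, given any $\si\ge0$, we can choose $\theta$ so that this slope is $\si-q$ for an integer $q\ge0$.

Apply Lemma~\ref{lem:cone} with $\eta=\Gamma$ and $g=\xi^q$. Note that $u$ and $\xi-1$ are both uniformizers at $s_0$. By Lemma~\ref{lem:tate} and \eqref{eq:red}, it remains to bound $v_{z-\de}(\Phi)$ for $\Phi$ as in Lemma~\ref{lem:bez}.

For the first claim, take $\si=d(h)/h$. Then $\Aa/h^2=\nu+2\si$ by \eqref{eq:area}, and part (i) of that lemma gives \eqref{eq:good}. For the second claim, $d(h)=0$ and $z\ge\nu$. Take $\si=\sqrt{\nu z}-\nu$. Part (ii) gives the bound $\la+h\sqrt{\nu z}=\la+\sqrt{\Aa z}$.
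\end{proof}

The bound \eqref{eq:good} is the one predicted by area. So the first claim of the proposition, through Lemma~\ref{lem:trans}, converts a trapezoid into a triangle of the same area. We can then apply the second claim to that triangle.

\begin{cor}\label{cor:iter}
Let $P\subset\{j\ge0,\ i\ge\la+\de j\}$ with $0\le\de<1$, and put $\Aa=2\area(P)$. If \eqref{eq:good} holds for some $z_1\ge2$, then it holds for all $z\ge4z_1+5$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:trans}, we may replace $P$ by the triangle
\[
\Delta=\{j\ge0,\ \ i\ge\la+\de j,\ \ i+(z_1-\de)j\le\la+\sqrt{\Aa z_1}\}.
\]
It has the same area as $P$, and height $\sqrt{\Aa/z_1}$. For $Q=Q(2,1)$, the triangle $Q^+$ has height $2+(1-\de)/z_1$. So Proposition~\ref{prop:crit} applies to $\Delta$, with $\Aa/h^2\le z_1(2+1/z_1)^2\le4z_1+5$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We keep the notation of \S\ref{ss:fold}. The argument has four steps.
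\begin{itemize}
\item \textbf{Step 1:} Prove minimality when $x$ is small and the side $\ell$ of $T$ is not too short.
\item \textbf{Step 2:} Prove minimality at the two ends of each step of $A^0$, and deduce the value of $A^{\alg}$ on the step.
\item \textbf{Step 3:} Extend minimality to all large $z$.
\item \textbf{Step 4:} Find $A^{\sym}$ on the remaining short intervals.
\end{itemize}
Note that $T$ has type $(-zx,\de)$ and $\Aa=zx^2$. So \eqref{eq:good} for $T$ and $z$ is exactly the hypothesis $M_n(T)\le0$ of Proposition~\ref{prop:fold}.

\subsection{The algebraic capacity function}
We begin with Step 1.

\begin{lemm}\label{lem:margin}
Let $z>\ka$ and $x\le1/6$. If $zx^2\ge4$ or $zx^2\ge w+27x$, then $z$ is minimal.
\end{lemm}

\begin{proof}
There is an integer $m\ge2$ with $3mx\le1$ and $m\ell\ge3$. In the first case take $m=2$. In the second take $m=\lfloor1/(3x)\rfloor$, which is at least $2/(9x)$.

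If $e'=0$, let $p=\max(1,\lceil\de(m-1)\rceil)$. Then
\[
Q^+=\{0\le j\le m,\ \ \de(j-1)\le i\le\max(2,p)\},
\]
and its top side has length at most $2$. If $e'=1$, let $p=m-1$. Then
\[
Q^+=\{0\le j\le m,\ \ \de(j-1)\le i\le2+j\},
\]
and its bottom side has length at most $3$.

In both cases $m\ell\ge3$ implies $T=\frac1mQ^++S$. Proposition~\ref{prop:crit} gives \eqref{eq:good} for $z_1=zx^2m^2$. We have $z_1\ge2\area(Q)\ge4$ and $z\ge9z_1$. Now apply Corollary~\ref{cor:iter} and Proposition~\ref{prop:fold}.
\end{proof}

For Step 2, we first record how far the nearest step lies from the volume curve. A direct calculation using $\ka=a^2z$ gives
\begin{equation}\label{eq:slack}
s_{n+1}-az=\ell\quad\text{if }e'=0,\qquad\qquad s_n-an=\ell-\de x\quad\text{if }e'=1.
\end{equation}
So the ends of the steps are the points where $\ell=e'\de x$.

\begin{lemm}\label{lem:edge}
If $z>\ka$, $zx\ge6$ and $\ell=e'\de x$, then $z$ is minimal.
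\end{lemm}

\begin{proof}
Write $\la=-zx$.

Suppose $e'=0$. Then $T$ is a triangle with base $\de=zx^2$. For $Q=Q(2,1)$, the triangle $Q^+$ has base $2+\de$. So $h=\de/(2+\de)\ge zx^2/3\ge x$, which says that $z\ge\Aa/h^2$. Propositions~\ref{prop:crit} and~\ref{prop:fold} now apply.

Suppose $e'=1$. Then
\[
T=\{0\le j\le1,\ \ \de j\le i-\la\le\ell+j\},\qquad zx^2=1-\de+2\ell.
\]
Apply Lemma~\ref{lem:cone} with $\Gamma=y-1$. If $F=\sum u^if_i(y)\in K[kT]$, the order of $f_i$ at $y=1$ is at most the length of the column of $kT$ over $i$. Comparing the lower side of $T$ with its two upper sides, we get $M_n(T)\le M_n(\Delta)$, where
\[
\Delta=\{j\ge0,\ \ \de'(j-\ell)\le i-\la\le1+\ell-j\},\qquad \de'=\frac\de{1-\de}.
\]
This triangle has type $(\la-\de'\ell,\de')$ and height $1-\de+\ell\ge zx^2/2$. Using $\ell=\de x$, we find
\[
2\area(\Delta)=\frac{(1-\de+\ell)^2}{1-\de}=z'x^2,\qquad z':=n+\de'.
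\]
Take $Q=Q(2,p)$ with $p=\max(1,\lceil\de'\rceil)$. Then $Q^+$ has height $(p+2+\de')/(1+\de')\le3$, so $h\ge zx^2/6\ge x$. Proposition~\ref{prop:crit}, applied with exponent $z'$, gives
\[
M_n(\Delta)\le\la-\de'\de x+(n+\de')x=0.
\]
Again we conclude by Proposition~\ref{prop:fold}.
\end{proof}

\begin{cor}\label{cor:step}
If $z\ge\ka+26$ and $\ell\le e'\de x$, then $A^{\alg}(z)=A^0(z)$.
\end{cor}

\begin{proof}
Let $N=n+1-e'$. By \eqref{eq:slack}, $z$ lies in the interval $[z_-,z_+]$, where
\[
z_-=s_N^2/\ka\ \le\ N\ \le\ z_+=\ka N^2/s_N^2 .
\]
Every $z'\ge N-1$ satisfies $z'\ge\ka+24$, and hence $z'x(z')\ge(z'-\ka)/2\ge12$.

At $z'=N-1$ we have $s_N-a(z')z'=z'x(z')^2/2>0$. At $z'=N+1$ we have $s_N-a(z')N=z'x(z')^2/2-x(z')>0$. Therefore $N-1<z_-$ and $z_+<N+1$.

By \eqref{eq:slack}, both $z_-$ and $z_+$ satisfy the hypotheses of Lemma~\ref{lem:edge}. So $z_-A^{\alg}(z_-)=s_N$ and $A^{\alg}(z_+)=s_N/N$. Lemma~\ref{lem:basic}(i) now gives $A^{\alg}(z)\ge s_N/\min(z,N)\ge A^0(z)$.
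\end{proof}

Step 3 consists of the next two lemmas.

\begin{lemm}\label{lem:prop}
If $\ka\ge120$, then every $z\ge(\sqrt\ka+2)^2$ is minimal.
\end{lemm}

\begin{proof}
Put $z_1=(\sqrt\ka+2)^2$ and $z_2=\lfloor36\ka/25\rfloor$. Since $\ka\ge120$, we have $z_2\ge z_1+3$. On $[z_1,z_2]$ we have $x\le1/6$ and $zx^2\ge4$. So this interval consists of minimal points, by Lemma~\ref{lem:margin}.

We claim that if $z'$ is minimal and $q\ge z'$ is an integer, then $q^2/z'$ is minimal. By Lemma~\ref{lem:trans} we may replace $P_\ka$ by the triangle $\{i,j\ge0,\ i+z'j\le\sqrt{\ka z'}\}$. Put $\xi=u+1$, and apply Lemma~\ref{lem:bez}(ii) with
\[
h=k\sqrt{\ka/z'},\qquad D_0=0,\qquad D_\infty(j)=z'(h-j),\qquad \la=\de=0.
\]
Here $\nu=z'$ and $\nu+\si=q$. For $z=q^2/z'$ we obtain $v_z\le qh=k\sqrt{\ka z}$, which proves the claim.

Thus the intervals $[q^2/z_2,\ q^2/z_1]$, for $q\ge z_2$, consist of minimal points. They cover $[z_2,\infty)$, because $(1+1/q)^2\le1+3/z_2\le z_2/z_1$.
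\end{proof}

\begin{lemm}\label{lem:small}
For every $\ka$, every $z\ge16\ka+25$ is minimal.
\end{lemm}

\begin{proof}
If $\ka\ge2$, then $P_\ka=\frac12Q^++S$ for $Q=Q(2,1)$. So $4\ka$ is minimal by Proposition~\ref{prop:crit}, and Corollary~\ref{cor:iter} finishes the proof.

There remains the case $X=\mathbb F_1$ with $b<1/3$. We show that $z_1=9(1-b^2)$ is minimal. Corollary~\ref{cor:iter} then gives minimality for $z\ge41$, which is enough. Since $M_z(P_\ka)$ increases with $\ka$, it suffices to prove this last statement for rational $b$. Taking powers of $F$, we may also assume that $d=k/(1-b)$ is an integer. Then $K[kP_\ka]$ is the space of plane curves of degree $d$ with multiplicity at least $db$ at the blown up point.

Let $\epsilon>0$ be small, and put $\theta=(1+3(1-\epsilon)b)/9$. Embed the Tate curve as a Weierstrass cubic $\Gamma$ whose point at infinity is $s_1=t^\theta$. Take the blown up point to be $s_2=t^{1-\epsilon}$, and the center of the valuation to be $s_0=1$. The smooth germs on $\mathbb F_1$ form an irreducible family, so we may test minimality on any one of them.

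If $F=\Gamma^jF_j$, then $j\le h:=d/3$. The restriction of $F_j$ to the cubic has a pole of order at most $3d-9j$ at $s_1$, and vanishes to order at least $\max(db-j,0)$ at $s_2$. By Lemmas~\ref{lem:cone} and~\ref{lem:tate}, we may apply Lemma~\ref{lem:bez}(iii) with $q=1$ and
\[
D_0(j)=(1-\theta)(3d-9j),\qquad D_\infty(j)=\theta(3d-9j)-(1-\epsilon)\max(db-j,0).
\]
The corner is at $j=db$, and $\gamma=3d(1-(1-\epsilon)b^2)$. Since $z_1\le\gamma/h$, we get $v_{z_1}\le\gamma$. As $\epsilon\to0$, this bound tends to $3d(1-b^2)=k\sqrt{\ka z_1}$.
\end{proof}

\subsection{The remaining intervals}
Step 4 is a light cone argument of the kind used by Biran \cite{Bi}.

\begin{lemm}\label{lem:symp}
Let $z\ge\ka+26$, $x<1/6$ and $\ell>e'\de x$. Then $A^{\sym}(z)=a$.
\end{lemm}

\begin{proof}
The hypotheses persist when $z$ is increased slightly, so by continuity we may take $z$ rational. We must show that the class $A$ in \eqref{eq:class}, which has square zero, is nonnegative on every exceptional class $E$.

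The exceptional classes $E_i'=\bF-E_i$, for $i\le n$, are orthogonal to each other and to the $E_j$ with $j>n$. Blowing down the $E_i'$ and these $E_j$ gives $X'=\mathbb F_{e'}$, whose canonical class we denote by $K'$. We can write
\[
A=A'-x\sum_{i\le n}E'_i,\qquad A'=L'-a\sum_{j>n}w_jE_j,
\]
where $L'$ is a class on $X'$ with $L'\cdot\bF=1$. Here $A'^2=nx^2$ and $L'^2=nx^2+\de a^2$.

The polygon of $L'$ has height one. Its shorter horizontal side has length $\ell+\de a$ if $e'=0$, and $\ell-\de x>0$ if $e'=1$. So $(X',L')$ contains $E(\de a,a)$ at a toric corner. The numbers $aw_j$, for $j>n$, are the weights of this ellipsoid. Hence $A'$ is nonnegative on every exceptional class orthogonal to all the $E_i'$. This settles those classes $E$, and the case $E=E_i'$ is clear.

For any other $E$, the numbers $m_i=E\cdot E_i'$ are nonnegative and not all zero. Then $\bar E=E+\sum m_iE_i'$ has square $\sum m_i^2-1\ge0$ and positive symplectic area. So it lies in the closed forward cone.

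Put $B=A'+xK'$. We have $K'\cdot L'=-L'^2-2$ and $nx\ge zx-x\ge12$, so
\[
B^2=nx^2-2x(L'^2+2)+8x^2\ge x\bigl(nx(1-2x)-6\bigr)>0.
\]
As $B\cdot\bF=1-2x>0$, the class $B$ also lies in the forward cone. Hence $B\cdot E=B\cdot\bar E\ge0$. Finally, $c_1(E)=1$ gives $-K'\cdot E\ge\sum m_i$. Therefore
\[
A\cdot E=A'\cdot E-x\sum m_i\ge B\cdot E\ge0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:nagata}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}, all three functions agree wherever $A^{\alg}\ge A^0$. In particular they agree at minimal points.

Suppose $z\le\ka-2$. Choose an integer $N\in[z,\ka]$ with $N\equiv e\pmod 2$, and use the germ of a section $S$ with $S^2=N$. Then $L=S+\frac12(\ka-N)\bF$. So $L\cdot C\ge S\cdot C\ge v_N(C)$ for every irreducible curve $C$, including $C=S$. Lemma~\ref{lem:basic}(i) gives $A^{\alg}(z)\ge1$.

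If $\ka<120$ and $z\ge\ka+1825$, then $z\ge16\ka+25$, and Lemma~\ref{lem:small} applies.

Now let $\ka\ge120$ and $z\ge\ka+26$. If $zx^2\ge4$, then $z$ is minimal by Lemma~\ref{lem:prop}. So assume $zx^2<4$, which forces $x<1/6$. If $\ell\le e'\de x$, and in particular if $zx^2\le w$, use Corollary~\ref{cor:step}. If $zx^2\ge w+27x$, use Lemma~\ref{lem:margin}. All the remaining points lie in $Z_b$ and satisfy $\ell>e'\de x$. There Lemma~\ref{lem:symp} gives $A^{\sym}=A^0$.

It remains to bound the measure of $Z_b$. The derivative of $zx^2$ with respect to $z$ is $x$, which is increasing. On the part of $[n,n+1]$ where $zx^2<4$, the function $zx^2-w$ is therefore monotone, with derivative at least $5/6$ in absolute value. Hence $Z_b\cap[n,n+1]$ has measure at most $\frac65\cdot27\,x(n+1)$. Only integers $n$ between $\ka$ and $z_1=(\sqrt\ka+2)^2$ contribute, and
\[
\sum_nx(n+1)\le\int_\ka^{z_1+2}x\,dz<4.4 .
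\]
So the total measure is less than $150$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nagata}]
The first claim is Lemma~\ref{lem:small}.

Let $\ka\ge120$. Put $z_0=(\sqrt\ka+1)^2$ and $x_0=x(z_0)=z_0^{-1/2}$, and let $z\ge z_0+54$. Since $zx^2$ is convex in $z$ and equals $1$ at $z_0$, we have $zx^2\ge1+54x_0$. If $zx^2\ge4$, then $z$ is minimal by Lemma~\ref{lem:prop}. Otherwise $x<2/\sqrt z$, so $x<1/6$ and $x<2x_0$. Then $zx^2\ge w+27x$, and $z$ is minimal by Lemma~\ref{lem:margin}.

Finally, choose an integer $N\equiv e+1\pmod2$ in $[z_0-2,z_0)$. Then $(\sqrt N-\sqrt\ka)^2<1$, which is equivalent to $s_N/N<\sqrt{\ka/N}$. So the step centered at $N$ rises above the volume curve.
\end{proof}

\end{document}
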